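\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\widetilde C}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Ht}{\widetilde{\operatorname{H}}{}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\vir}{Vir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
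\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Cohomology of Formal Distribution Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A Lie conformal algebra $A$ gives rise to two ordinary Lie algebras: the formal distribution algebra $\Lie A$, which lives on the punctured line, and its annihilation subalgebra $(\Lie A)_-$, which lives on the line. Bakalov, Kac and Voronov \cite{BKV} introduced the basic and the reduced cohomology of $A$. They identified the basic complex $\ct^\bullet(A,M)$ with the complex of continuous cochains of $(\Lie A)_-$, and they computed the cohomology of the Virasoro and current conformal algebras. For $\Lie A$ itself they constructed a map $\H^\bullet(A,M)\to\H^\bullet(\Lie A,V(M))$ and asked how its two sides are related \cite[Section 13, Problem 3]{BKV}.

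Here we extend their comparison theorem from $(\Lie A)_-$ to the whole of $\Lie A$. Let $A$ be free over $\CC[\p]$, of finite or countable rank, and let its basic cohomology be finite-dimensional in each degree. We prove that
\[
\H^\bullet(\Lie A,\CC)\simeq
\HH\bigl(\ct^\bullet(A,\CC),\,C^\bullet((\Lie A)_-,\CC)\bigr).
\]
Here $\HH$ is the Hochschild homology of a DG algebra, and no continuity is required of Lie algebra cochains. Suppose that $\p$ is nilpotent on the basic cohomology, as it is when $A$ is finite semisimple or has a Virasoro element. Then the right-hand side is the Hochschild homology of the basic complex itself. Thus the passage from $A$ to $\Lie A$ is the passage from a space to its free loop space. We also compute $\H^\bullet(\Lie A,V(M))$ for finite modules $M$.

For finite $A$ we show that our hypothesis holds if and only if $\Lie A$ has finite Betti numbers. Even when it fails, $\H^\bullet(\Lie A,V(M))$ can be computed from any countably generated free model of the basic complexes. The comparison also gives new information on conformal cohomology. For instance, if the basic cohomology of a finite $A$ is a torsion $\CC[\p]$-module, then $\H^q(A,M)$ is finite-dimensional for all $q$ and all finite free $M$.

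Earlier computations of this kind concern vector fields and currents. The diagonal filtration that we use goes back to the work of Gelfand and Fuchs on continuous cochains of smooth vector fields, see \cite[\S2.4]{F}. The description of their cohomology by a space of sections is due to Haefliger \cite{H} and Bott--Segal \cite{BS}, and tensor coefficients were treated by Tsujishita \cite{Ts}. Without continuity assumptions, current algebras on affine curves were treated by Teleman \cite{T}. Vector fields on affine varieties, with trivial coefficients, were treated by Hennion and Kapranov \cite{HK}. They also prove, by means of factorization algebras, that the diagonal filtration of a local Lie algebra on an affine variety is complete. This is the closest antecedent of our Theorem~\ref{comp}, whose proof uses injective modules instead. The cohomology of the Witt algebra with adjoint coefficients was computed in degrees at most three in \cite{ES}.

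The plan is as follows. Section~\ref{s1} fixes the notation. In Section~\ref{s2} we attach a global complex to a DG algebra with a derivation. In Section~\ref{s3} we show that the global complex of a free model of the basic complex computes the cohomology of $\Lie A$.

In Section~\ref{s4} we evaluate the global complex on a model of Sullivan type. The main result, Theorem~\ref{main}, is deduced in Section~\ref{s5}. Its converse and the finiteness statements are in Section~\ref{s6}.

In Section~\ref{s7} we make the answer explicit for finite semisimple algebras and for the Heisenberg--Virasoro algebra. In the first case $\H^\bullet(\Lie A,\CC)$ is generated by classes that come from conformal cocycles. In the second case it is not even finitely generated. Section~\ref{s8} lists the cases that we leave open.

The ground field is $\CC$. Differentials have degree $+1$, DG algebras are graded commutative, and the Koszul sign rule is in force. We write $\Sym$ for the free graded commutative algebra and $P_+$ for the part of $P$ of positive degree. ``Countable'' includes ``finite''.

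\section{Preliminaries on conformal algebras and their complexes}\label{s1}

Throughout the paper, $A=\CC[\p]\ot A_0$ is a Lie conformal algebra which is free of countable rank, and $M=\CC[\p]\ot M_0$ is a conformal $A$-module which is free of finite rank. We put
\[
R=\ct^\bullet(A,\CC),\qquad N=\ct^\bullet(A,M),
\]
and we often omit trivial coefficients from the notation. An element of $N^n$ is a linear map $\gamma\colon A_0^{\ot n}\to M[\la_1,\dots,\la_n]$ which is skew under simultaneous permutations of the arguments and the $\la_i$. The operator $\p$ acts as $\p_M+\sum\la_i$. The cohomology of $N$ is $\Ht^\bullet(A,M)$, and that of $N/\p N$ is $\H^\bullet(A,M)$.

We use the following facts from \cite[Sections 5, 6]{BKV}. The complex $N$ is isomorphic to the complex of continuous cochains of $(\Lie A)_-$ with values in $M$, and likewise for $R$. Thus $R$ is a DG algebra and $N$ is a DG $R$-module, and $\p$ acts on them by derivations. Elements of $(\Lie A)_-$ act by zero on cohomology. In particular, $\p$ acts by zero on $\Ht^\bullet(A)$ if $A$ contains an element $L$ with $L_{(0)}=\p$.

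Let $\OO=\CC[t,t^{-1}]$. In Sections \ref{s1}--\ref{s4} we also allow $\OO=\CC[t]$. The Lie algebra
\[
\LL=(A\ot\OO)/(\p+\p_t)(A\ot\OO)=A_0\ot\OO
\]
is $\Lie A$ in the first case and $(\Lie A)_-$ in the second. Let $\F$ be a left module over the ring $\DD=\OO[\p_t]$ of differential operators. Then $\LL$ acts on $M\ot\F$ by
\[
(af)(m\ot u)=\sum_{j\ge0}a_{(j)}m\ot\frac{\p_t^jf}{j!}\,u .
\]
This action commutes with $\p+\p_t$, so we obtain an $\LL$-module
\[
V_\F(M)=(M\ot\F)/(\p+\p_t)(M\ot\F)=M_0\ot\F .
\]
For $\F=\CC[t,t^{-1}]$ this is the module $V(M)$ of \cite{BKV}. For $\F=\DD/\DD(t-1)$ it is $M$ itself, on which $\LL$ acts through Taylor expansion at $t=1$. The symbol $C^\bullet(\LL,\cdot)$ always denotes the complex of \emph{all} alternating cochains.

To $\gamma\in N^n$ we attach $\gamma^\sharp\in C^n(\LL,M\ot\OO)$ by the formula
\[
\gamma^\sharp(a_1f_1,\dots,a_nf_n)=
\gamma_{\p_{t_1},\dots,\p_{t_n}}(a_1,\dots,a_n)\,f_1(t_1)\dotsm f_n(t_n)\big|_{t_i=t}.
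\]
In the same way $\gamma\in R$ gives a cochain with values in the trivial module $\OO$. The value of $\gamma^\sharp$ at a point is the continuous cochain $\gamma$ applied to the Taylor expansions at that point. Hence $\sharp$ respects differentials and products. Clearly $(\p\gamma)^\sharp=(\p_M+\p_t)\gamma^\sharp$.

Finally, let $P=\CC\oplus P_+$ be a DG algebra and $Q$ a DG $P$-module. The \emph{Hochschild homology} $\HH(P,Q)$ is the cohomology of the normalized Hochschild complex $\bigoplus_{k\ge0}Q\ot(P_+[1])^{\ot k}$. Its part of total degree $n$ is $\HH(P,Q)^n$. The increasing filtration by $k$ shows that $\HH$ is invariant under quasi-isomorphisms of pairs. If $Q$ is a $P$-algebra, then $\HH(P,Q)$ is an algebra under the shuffle product.

\section{The global complex}\label{s2}

\begin{df}
A \emph{$\p$-algebra} is a DG algebra $P$ with a derivation $\p$ of degree $0$ that commutes with $d$. A \emph{$\p$-pair} $(P,Q)$ consists of a $\p$-algebra and a DG module over it with a compatible derivation. The pair is \emph{free} if, apart from the differentials,
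\[
P=\Sym(\CC[\p]\ot W),\qquad Q=P\ot\CC[\p]\ot U,
\]
where $W$ and $U$ are graded spaces of countable dimension, $W$ lies in positive degrees, and $U$ is bounded below.
\end{df}

Thus $(R,N)$ is a $\p$-pair. If $A$ is finite, this pair is free, with $W=A_0^*$ in degree $1$ and $U=M_0$.

Let $[n]=\{0,1,\dots,n\}$ and $\La_n=\CC[\p_0,\dots,\p_n]$. All maps $f\colon[n]\to[m]$ are assumed to fix $0$. For a $\p$-pair, $\La_n$ acts on $Q\ot P^{\ot n}$ factor by factor. A map $f$ induces $f_*\colon Q\ot P^{\ot n}\to Q\ot P^{\ot m}$, the multiplication along the fibers of $f$. We have
\begin{equation}\label{rel}
\p_jf_*=f_*\sum_{f(i)=j}\p_i .
\end{equation}
Let $\Pi$ be the linear category with objects $[n]$ and morphisms $\Pi(n,m)=\bigoplus_f f_*\La_n$, composed according to \eqref{rel}. Then $[n]\mapsto Q\ot P^{\ot n}$ is a functor on $\Pi$. So is $[n]\mapsto\OO^{\ot(n+1)}$, the ring of functions of $t_0,\dots,t_n$.

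Consider the spaces
\[
E_n=\Hom_\CC(\OO^{\ot n},\F)=\Hom_\OO(\OO^{\ot(n+1)},\F),
\]
where $\OO$ acts through the variable $t_0$. They form a contravariant functor on $\Pi$, with
\[
f^*e=e\circ f_*,\qquad \p_ie=e\circ\p_{t_i}\ \ (i\ge1),\qquad
\p_0e=e\circ\p_{t_0}-\p_t\circ e .
\]
Each $E_n$ is also an $\OO^{\ot(n+1)}$-module, and $[t_j,\p_i]=\de_{ij}$ on it.

\begin{df}
The \emph{global complex} $\Ga(P,Q;\F)$ is the quotient of $\bigoplus_nQ\ot P^{\ot n}\ot E_n$ by the relations
\[
\p_ix\ot e=x\ot\p_ie,\qquad f_*x\ot e=x\ot f^*e .
\]
Its differential is induced by those of $P$ and $Q$.
\end{df}

Omitting $Q$ and the index $0$ everywhere, we get a complex $\Ga(P;\F)$, for which $\F$ need only be a vector space. We call this the \emph{unmarked} case. Concatenation of tensors makes $\Ga(P)=\Ga(P;\CC)$ a DG algebra, which acts on $\Ga(P,Q;\F)$. One may think of $\Ga(P)$ as the algebra of functions on the space of horizontal sections of $\operatorname{Spec}P$, cf.\ \cite{BD}.

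\begin{lm}
For a free pair,
\begin{equation}\label{free}
\Ga(P,Q;\F)=\bigoplus_{n\ge0}\bigl(U\ot W^{\ot n}\ot E_n\bigr)_{\Sg_n},
\end{equation}
where $\Sg_n$ is the symmetric group. The same holds for any contravariant functor on $\Pi$ in place of $E$.
\end{lm}

\begin{proof}
We have $Q\ot P^{\ot m}=\bigoplus_n\bigl(U\ot W^{\ot n}\ot\Pi(n,m)\bigr)_{\Sg_n}$, naturally in $[m]$. Now apply the Yoneda lemma.
\end{proof}

For $\gamma_0\in N$ and $\gamma_1,\dots,\gamma_n\in R$, the cup product $\gamma_0^\sharp\cup\dots\cup\gamma_n^\sharp$ takes values in $M\ot\OO^{\ot(n+1)}$. Every $e\in E_n$ induces a homomorphism from this $\LL$-module to $V_\F(M)$. By the properties of $\sharp$, we obtain a chain map
\begin{equation}\label{kappa}
\kappa\colon\Ga(R,N;\F)\to C^\bullet(\LL,V_\F(M)).
\end{equation}
An $n$-cochain on the right is the same as a skew map $A_0^{\ot n}\to M_0\ot E_n$. Hence, by \eqref{free}, \emph{$\kappa$ is an isomorphism when $A$ is finite}. In the unmarked case we get a morphism of DG algebras $\Ga(R)\to C^\bullet(\LL)$ with the same property.

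\section{The diagonal filtration}\label{s3}

Let $X=\operatorname{Spec}\OO$. Let $X_{n,k}\subset X^{n+1}$ be the closed set where the coordinates take at most $k$ values different from $t_0$. It is the union of the diagonals $\Delta_f\simeq X^{k+1}$ attached to the surjections $f\colon[n]\to[k]$, provided $k\le n$. Denote by $F_kE_n$ the space of elements killed by some power of the ideal of $X_{n,k}$. Then $F_{-1}E_n=0$, $F_nE_n=E_n$, and each $F_kE$ is a subfunctor of $E$. Put
\[
G_k=E_k/F_{k-1}E_k .
\]
In the unmarked case we ask for at most $k$ values in all. Everything in this section then holds with the same proofs.

\begin{lm}\label{diag}
Let $\F$ be divisible as an $\OO$-module. Then $p\ot e\mapsto p\,f^*e$ defines an isomorphism
\[
\bigoplus_f\La_n\ot_{\La_k}G_k\simeq F_kE_n/F_{k-1}E_n .
\]
Here $f$ runs over the surjections $[n]\to[k]$ modulo $\Sg_k$, and $\La_k\to\La_n$ is given by $\p_j\mapsto\sum_{f(i)=j}\p_i$.
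\end{lm}

\begin{proof}
The module $\F$ is injective over $\OO$, so $E_n$ is injective over the Noetherian ring $\OO^{\ot(n+1)}$. By Matlis's theorem \cite{M}, it is a direct sum of injective hulls of quotients by prime ideals. The elements supported on a closed set form the sum of those summands whose primes lie in that set. Let $E^f$ be the space of elements supported on $\Delta_f$. Distinct diagonals $\Delta_f$ meet inside $X_{n,k-1}$, whence
\[
F_kE_n/F_{k-1}E_n=\bigoplus_fE^f/(E^f\cap F_{k-1}E_n).
\]

Choose a representative in every fiber of $f$. For each of the remaining indices $a$, put $x_a=t_a-t_{a'}$, where $a'$ represents the fiber of $a$. The $x_a$ generate the ideal of $\Delta_f$, and $[x_a,\p_b]=\de_{ab}$. By Kashiwara's lemma, a module over this Weyl algebra on which the $x_a$ are locally nilpotent is freely generated over the polynomials in the $\p_a$ by the common kernel of the $x_a$. This kernel is $f^*E_k$ for the module $E^f$, and $f^*F_{k-1}E_k$ for the module $E^f\cap F_{k-1}E_n$. Since $\La_n$ is the polynomial ring over $\La_k$ in the $\p_a$, the lemma follows.
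\end{proof}

The filtration of $E$ induces a filtration of $\Ga(P,Q;\F)$ by subcomplexes. For a free pair it is finite in each degree. In the proof of \eqref{free}, the subspace $Q\ot P_+^{\ot k}$ corresponds to the surjective maps $[n]\to[k]$. Hence, for a free pair and divisible $\F$, Lemma~\ref{diag} says that the natural chain map is an isomorphism:
\begin{equation}\label{gr}
J_k(P,Q):=\bigl((Q\ot P_+^{\ot k})\ot_{\La_k}G_k\bigr)_{\Sg_k}
\xrightarrow{\ \sim\ }\gr_k\Ga(P,Q;\F).
\end{equation}
Note that $P_+$ and $Q$ are complexes of free $\CC[\p]$-modules.

\begin{thm}\label{comp}
Let $(P,Q)\to(R,N)$ be a quasi-isomorphism of $\p$-pairs, where $(P,Q)$ is free. Then
\[
\Ga(P,Q;\F)\to C^\bullet(\LL,V_\F(M))
\]
is a quasi-isomorphism for every $\DD$-module $\F$. Similarly, a quasi-isomorphism $P\to R$ with $P$ free induces a quasi-isomorphism of DG algebras $\Ga(P)\to C^\bullet(\LL)$.
\end{thm}

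\begin{proof}
Both complexes are exact functors of $\F$. We can embed $\F$ in an injective $\DD$-module, which is divisible over $\OO$, as is the quotient. So we may assume that $\F$ is divisible.

Let $F_kC$ consist of the cochains that correspond to maps $A_0^{\ot n}\to M_0\ot F_kE_n$. We first describe $\gr_kC$. For $j\ge n\ge1$ choose finite-dimensional subspaces $A_{j,n}\subset A_0$ which increase with $j$ and exhaust $A_0$. We require that $\CC[\p]A_{j,n}$ contain $A_{j,n+1}$ and the coefficients of the $\la$-brackets of its elements. Restrict the $n$-cochains to $A_{j,n}$ for $n\le j$, and discard those with $n>j$. This gives quotient complexes $R_j$, $N_j$ of countable dimension, with $R=\varprojlim R_j$ and $N=\varprojlim N_j$. The terms of $(R_j)_+$ and $N_j$ are free over $\CC[\p]$. We claim that
\begin{equation}\label{grC}
\gr_kC=\varprojlim\nolimits_jJ_k(R_j,N_j).
\end{equation}
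Indeed, restrict all arguments to a finite-dimensional subspace of $A_0$ and ignore the differentials. Then $(R,N)$ becomes a free pair, $\kappa$ becomes bijective, and \eqref{gr} applies. In the limit we get \eqref{grC} as graded spaces. We also see that $\kappa(F_k\Ga(R,N;\F))$ is dense in the closed subspace $F_kC$, for the topology of pointwise convergence on $A_0$. The differentials are continuous and $\kappa$ is a chain map. Hence $F_kC$ is a subcomplex, and \eqref{grC} respects the differentials.

It remains to prove that $J_k(P,Q)\to\varprojlim J_k(R_j,N_j)$ is a quasi-isomorphism. Fix a degree, and let $H_j$ be the cohomology in this degree of the cone of $P_+\to(R_j)_+$, or of $Q\to N_j$. These cones form a tower of surjections with acyclic limit. The Milnor exact sequence \cite[3.5.8]{W} gives $\varprojlim H_j=\varprojlim^1H_j=0$.

We now use an argument of Gray \cite{G}. Let $I_j$ be the image of $H_j$ in a fixed $H_i$. Then $\varprojlim^1I_j=0$, so $H_i\to\varprojlim H_i/I_j$ is onto. If the $I_j$ did not stabilize, this limit would have uncountable dimension, which is impossible. So they stabilize for every $i$, and $\varprojlim H_j=0$ forces $I_j=0$ for large $j$. In other words, the tower $(H_j)$ is pro-zero.

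By the K\"unneth formula, the cones of the maps
$Q\ot P_+^{\ot k}\to N_j\ot(R_j)_+^{\ot k}$
also have pro-zero cohomology in each degree. They are complexes of free modules over $\La_k$, a ring of finite global dimension. By the universal coefficient spectral sequence, their cohomology remains pro-zero after tensoring with $G_k$. Take $\Sg_k$-coinvariants and apply the Milnor sequence once more.
\end{proof}

\section{Minimal models}\label{s4}

\subsection{Twisted morphisms}

Let $\tau$ be an exterior variable of degree $1$. For a complex $Q$ with an endomorphism $\p$, let $Q[\tau]=Q\oplus\tau Q$ with the differential $d+\tau\p$.

\begin{df}
A $\p$-pair $(S,T)$ is \emph{minimal} if $S=\Sym(Y)$ and $T=S\ot Z$, where $Y=Y^{\ge2}$, $Z=Z^{\ge0}$, $dY\subset S_+^2$ and $dZ\subset S_+\ot Z$. Its derivation is denoted by $\de$, and $\de_1$ is the operator induced on $Y=S_+/S_+^2$ and on $Z=T/S_+T$.

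A \emph{twisted morphism} from $(S,T)$ to a $\p$-pair $(P,Q)$ is a morphism of DG algebras and modules $(S[\tau],T[\tau])\to(P[\tau],Q[\tau])$ that fixes $\tau$.
\end{df}

A twisted morphism has the form $x\mapsto\varphi(x)+\tau h(x)$. Here $\varphi$ is a morphism of DG algebras and modules, and $h$ is a $\varphi$-derivation of degree $-1$ such that
\begin{equation}\label{tw}
\p\varphi-\varphi\de=dh+hd .
\end{equation}

\begin{lm}\label{model}
If $\Ht^1(A)=0$, there is a twisted morphism from a minimal pair to $(R,N)$ for which $\varphi$ is a quasi-isomorphism. If all $\Ht^q(A)$ are finite-dimensional, so are all $Y^q$. If in addition $\Ht^\bullet(A,M)$ has countable dimension, so does $Z$.
\end{lm}

\begin{proof}
Take a minimal Sullivan model $\varphi\colon S\to R$ and a minimal semifree resolution $\varphi\colon T\to N$ over $S$. Their existence and the statements on dimensions are standard, see \cite{FHT}. The $S$-modules $\Omega^1_S$ and $T$ are semifree, so $\varphi$ induces quasi-isomorphisms
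\[
\Der(S,S)\to\Der(S,R),\qquad \Hom_S(T,T)\to\Hom_S(T,N).
\]
Apply the first to the cocycle $\p\varphi$. We get derivations $\de$ and $h$ on $S$ that satisfy $[d,\de]=0$ and \eqref{tw}.

Extend any such $\de$ and $h$ to $T$ by the Leibniz rule, with value zero on $Z$. The maps $a=[d,\de]$ and $b=\p\varphi-\varphi\de-[d,h]$ are $S$-linear, $[d,a]=0$, and $[d,b]=-\varphi a$. By the second quasi-isomorphism, there are $S$-linear maps $\de'$, $h'$ with $[d,\de']=-a$ and $b=\varphi\de'+[d,h']$. Add them to $\de$ and $h$.
\end{proof}

Let $(S,T)$ be a minimal pair of countable dimension. Let $Y'$, $Z'$ be copies of $Y$, $Z$ with degrees lowered by one, and put
\begin{equation}\label{PQ}
P=\Sym\bigl(\CC[\p]\ot(Y\oplus Y')\bigr),\qquad Q=P\ot\CC[\p]\ot(Z\oplus Z').
\end{equation}
Let $h\colon(S,T)\to(P,Q)$ be the derivation with $h(y)=y'$ for $y\in Y\oplus Z$. Extend $d$ from $(S,T)$ to a derivation of $(P,Q)$ that commutes with $\p$, by setting
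\[
dy'=\p y-\de y-h(dy).
\]

\begin{lm}\label{rect}
The pair $(P,Q)$ is a free $\p$-pair, and the inclusion $(S,T)\subset(P,Q)$ is a quasi-isomorphism. The map $x\mapsto x+\tau h(x)$ is a twisted morphism. Every twisted morphism out of $(S,T)$ is its composite with a morphism of $\p$-pairs out of $(P,Q)$.
\end{lm}

\begin{proof}
Identity \eqref{tw} for the inclusion holds on generators, and therefore on $(S,T)$. Applied to $dy$, it gives $d^2y'=0$. A twisted morphism $(\varphi,h)$ factors through the morphism of $\p$-pairs given by $y\mapsto\varphi(y)$, $y'\mapsto h(y)$.

Filter $P$ and $Q$ by the powers of $P_+$. This filtration is finite in each degree. The graded differential is $y'\mapsto(\p-\de_1)y$. This map is injective on $\CC[\p]\ot(Y'\oplus Z')$ and has cokernel $Y\oplus Z$. Hence the inclusion is a quasi-isomorphism.
\end{proof}

\subsection{The global complex of a minimal pair}

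Assume now that all $Y^q$ are finite-dimensional. On $S$ we have the Jordan decomposition $\de=\de_s+\de_n$. Both terms are derivations that commute with $d$. We choose $Y$ to be $\de_s$-stable and write $Y=Y_0\oplus\de_sY$, where $Y_0=Y\cap\Ker\de_s$. The ideal generated by $\de_sY$ contains $\de_sS$, so it is $d$-stable. Let $S_0=\Sym(Y_0)$ be the quotient of $S$ by this ideal.

Let $LS=\Sym(Y\oplus\bar Y)$ be the model of the free loop space. Thus $\deg\bar y=\deg y-1$, there is a derivation $s$ with $sy=\bar y$ and $s\bar y=0$, and $d\bar y=-s\,dy$. Derivations of $S$ of degree $0$ are extended to $LS$ so as to commute with $s$. The map $x_0[x_1|\dots|x_k]\mapsto\pm x_0\,sx_1\dotsm sx_k/k!$ is a natural multiplicative quasi-isomorphism from the Hochschild complex of $S$ to $LS$ \cite{VB}. Both sides are semifree over $S$, so for every DG $S$-module $T'$ we have
\begin{equation}\label{hkr}
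\HH(S,T')\simeq\H^\bullet(T'\ot_SLS).
\end{equation}

For $\OO=\CC[t,t^{-1}]$ we put
\[
B=S_0\ot_SLS=\Sym(Y_0\oplus\bar Y),\qquad
\Theta=(1+t^{-1}\tau s)\,e^{t\de_n}.
\]
The operator $\Theta$ is an automorphism of the graded algebra $(\OO\ot LS)[\tau]$, and
\begin{equation}\label{theta}
(d+\tau\p_t)\,\Theta=\Theta\,(d+\tau\p_t+\tau\de_n).
\end{equation}
Restrict $\Theta$ to $S[\tau]$ and project from $LS$ to $B$. The resulting map kills $\tau\de_sS$. Hence it is a twisted morphism
\[
\Phi\colon S[\tau]\to(\OO\ot B)[\tau],
\]
where $\p=\p_t$ on $\OO\ot B$. For $\OO=\CC[t]$ we put $B=S_0$ and define $\Phi$ in the same way, with $\Theta=e^{t\de_n}$. In both cases we use $\Phi$ to form the complex
\begin{equation}\label{K}
K(\F)=(\F\ot B)[\tau]\ot_{S[\tau]}T[\tau].
\end{equation}

\begin{prop}\label{small}
Let $(P,Q)$ be the pair \eqref{PQ}.
\begin{enumerate}
\item There is a quasi-isomorphism of DG algebras $\Ga(P)\to B$.
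\item There is a quasi-isomorphism $\Ga(P,Q;\F)\to K(\F)[1]$, natural in $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\psi\colon P\to\OO\ot B$ be the morphism of $\p$-algebras attached to $\Phi$. For any vector space $\F$ we define a chain map $\varepsilon\colon\Ga(P;\F)\to\F\ot B$. Its value on $p_1\ot\dots\ot p_n\ot e$ is obtained by applying $e$ and the multiplication of $B$ to $\psi(p_1)\ot\dots\ot\psi(p_n)$. For $\F=\CC$ it is multiplicative.

Give the source the decreasing filtration by the index $n$ in \eqref{free}, and filter the target by word length. Both filtrations are finite in each degree. The graded complex of the source is $\Hom(\Sym\mathcal Y,\F)$, where $\mathcal Y$ is the complex
\[
Y^*\ot\OO\to Y'^*\ot\OO,\qquad \xi\mapsto\pm(\p_t\xi-\xi\de_1),
\]
and the duals are graded. The graded complex of the target has zero differential. Let $\nu$ be the nilpotent part of $\de_1$. Then $\gr\varepsilon$ is induced by the map
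\begin{equation}\label{lin}
Y_0^*\oplus\bar Y^*\to\mathcal Y,\qquad
(\xi,\eta)\mapsto\bigl(\xi e^{t\nu},\,t^{-1}\eta e^{t\nu}\bigr).
\end{equation}
Composition with $e^{-t\nu}$ turns $\mathcal Y$ into a direct sum of complexes $\p_t-a\colon\OO\to\OO$, where $a$ runs over the eigenvalues of $\de_1$ on $Y$. The kernel of $\p_t-a$ is $\CC$ if $a=0$, and it is zero otherwise. The cokernel is zero for $\OO=\CC[t]$. It has the basis $t^{-1}$ for $\OO=\CC[t,t^{-1}]=\CC[t]\oplus\CC[\p_t]t^{-1}$. Thus \eqref{lin} is a quasi-isomorphism, and so are $\gr\varepsilon$ and $\varepsilon$.

2. Put $\widetilde Q=(\F\ot B)\ot_PQ$, with $P$ acting through $\psi$. The formula for $\varepsilon$ also defines a chain map
\begin{equation}\label{eps}
\Ga(P,Q;\F)\to\widetilde Q/\p\widetilde Q=\F\ot B\ot(Z\oplus Z').
\end{equation}
Adjoin the generators of $Q$ in the order $Z^0,(Z^0)',Z^1,(Z^1)',\dotsc$. This gives an exhaustive filtration whose quotients are direct sums of shifts of $P\ot\CC[\p]$. For the module $P\ot\CC[\p]$ the map \eqref{eps} is $\varepsilon$. Hence \eqref{eps} is a quasi-isomorphism.

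The twisted morphism of Lemma~\ref{rect} induces a chain map $K(\F)\to\widetilde Q[\tau]$. Compose it with $x+\tau y\mapsto y\bmod\p\widetilde Q$, which anticommutes with the differentials. For $b\in\F\ot B$ and $z\in Z$, the composite sends $b\ot z$ to $\pm b\ot z'$ and $\tau b\ot z$ to $b\ot z$. So it is an isomorphism $K(\F)[1]\simeq\widetilde Q/\p\widetilde Q$.
\end{proof}

\section{Cohomology of conformal algebras and their formal distribution Lie algebras}\label{s5}

From now on $\OO=\CC[t,t^{-1}]$ unless we say otherwise.

\begin{thm}\label{main}
Let $A$ be a Lie conformal algebra, free of finite or countable rank over $\CC[\p]$, with $\dim\Ht^q(A,\CC)<\infty$ for all $q$. Let $M$ be a finite free conformal module such that $\Ht^\bullet(A,M)$ has countable dimension \textup(this is automatic for finite $A$\textup). Let $\F$ be any $\DD$-module.
\begin{enumerate}
\item The spaces $\H^q(\Lie A,\CC)$ are finite-dimensional, and as graded algebras
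\[
\H^\bullet(\Lie A,\CC)\simeq\HH\bigl(\ct^\bullet(A,\CC),\,C^\bullet((\Lie A)_-,\CC)\bigr).
\]
\item We have $\H^n(\Lie A,V_\F(M))\simeq\H^{n+1}(K(\F))$, where $K(\F)$ is the complex \eqref{K} built from the minimal model of the basic complexes.
\item Suppose that $\p$ is nilpotent on each $\Ht^q(A,\CC)$. Then
\[
\H^\bullet(\Lie A,\CC)\simeq\HH\bigl(\ct^\bullet(A,\CC),\ct^\bullet(A,\CC)\bigr).
\]
Moreover, with $\mathcal H=\HH\bigl(\ct^\bullet(A,\CC),\ct^\bullet(A,M)\bigr)$, there are exact sequences
\begin{multline*}
0\to\Coker(\p+\p_t\mid\mathcal H^n\ot\F)\to\H^n(\Lie A,V_\F(M))\\
\to\Ker(\p+\p_t\mid\mathcal H^{n+1}\ot\F)\to0 .
\end{multline*}
In particular,
\[
\H^n(\Lie A,V(M))\simeq V(\mathcal H^n)\oplus
\{x\in\mathcal H^{n+1}\mid\p^kx=0\text{ for }k\gg0\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The space $\Ht^1(A)$ is a submodule of the torsion-free $\CC[\p]$-module $R^1$. Being finite-dimensional, it is zero. Lemmas \ref{model} and \ref{rect} therefore give a minimal pair $(S,T)$ and a quasi-isomorphism of $\p$-pairs $(P,Q)\to(R,N)$.

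1. By Theorem~\ref{comp}, Proposition~\ref{small} and \eqref{hkr},
\[
\H^\bullet(\Lie A)\simeq\H^\bullet(B)\simeq\HH(S,S_0).
\]
The algebra $B$ is finite-dimensional in each degree. Let $\Ga_-$ be the algebra $\Ga(P)$ formed with $\OO=\CC[t]$. The same results give quasi-isomorphisms of DG algebras
\[
S_0\leftarrow\Ga_-\to C^\bullet((\Lie A)_-).
\]
Map $S$ to $\Ga_-$ by $x\mapsto x\ot e$, where $e$ is evaluation at $t=0$. The composite with the left arrow is the projection $S\to S_0$. The composite with the right arrow is $S\to R\subset C^\bullet((\Lie A)_-)$. Hence
\[
\HH(S,S_0)\simeq\HH(S,\Ga_-)\simeq\HH\bigl(R,C^\bullet((\Lie A)_-)\bigr).
\]

2. This follows from Theorem~\ref{comp} and Proposition~\ref{small}.

3. We first show that $\de_s=0$. Otherwise take a generator $y\in Y$ of least degree with $\de_sy=ay$, $a\ne0$. The element $dy$ is a polynomial in generators of lower degree, so $a\,dy=\de_sdy=0$. By minimality, $y$ defines a nonzero cohomology class, of generalized eigenvalue $a$. By \eqref{tw}, this contradicts the nilpotency of $\p$.

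Thus $S_0=S$ and $B=LS$, which proves the first formula. By \eqref{theta}, the automorphism $\Theta$ identifies $K(\F)$ with the complex $(\F\ot LS\ot_ST)[\tau]$ formed with $\p=\p_t+\de$. Its long exact sequence gives the required sequences, with $\H^\bullet(LS\ot_ST)$ in place of $\mathcal H$.

The identity of $(S,T)$ is a twisted morphism, so it gives a morphism of $\p$-pairs $(P,Q)\to(S,T)$. This is a quasi-isomorphism, being left inverse to the inclusion. Hence, as $\CC[\p]$-modules,
\[
\mathcal H\simeq\HH(P,Q)\simeq\HH(S,T)\simeq\H^\bullet(LS\ot_ST).
\]
For $\F=\OO$ the cokernel is $V(\mathcal H^n)$ by definition. The kernel consists of the elements $e^{-t\p}x$, where $x$ is killed by a power of $\p$.
\end{proof}

\begin{remark}
Neither freeness nor finite-dimensionality can be dropped. The basic complex does not see the torsion of $A$. So it does not distinguish $\vir$ from its central extension, whereas the Witt and Virasoro algebras have different $\H^2$. For a free abelian $A$ of rank one, the right-hand side in Part 1 is infinite-dimensional in degree $0$.
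\end{remark}

\begin{ex}
The algebra $\vir\ltimes\bigoplus_{j\ge1}M_{-j,0}$ has infinite rank and satisfies the hypotheses of Part 3. Indeed, $L_{(0)}=\p$, and $L_{(1)}$ acts diagonally on monomial cochains, with only finitely many of weight zero in each degree.
\end{ex}

\section{Cohomology of finite conformal algebras}\label{s6}

In the unmarked case with $\F=\CC$ we have $G_0=\CC$ and $G_1=\OO^*$. The term $k=1$ of the diagonal filtration detects the first degree in which a morphism fails to be a quasi-isomorphism.

\begin{lm}\label{detect}
Let $P\to P'$ be a morphism of free $\p$-algebras. Suppose that the lowest nonzero cohomology $H$ of its cone lies in degree $n$. Then the cohomology of the cone of $\Ga(P)\to\Ga(P')$ contains a copy of the torsion submodule of $H$ in degree $n-1$, and a copy of $H\ot_{\CC[\p]}\CC(\p)$ in degree $n$.
\end{lm}

\begin{proof}
The cone $C$ of $P_+\to P'_+$ is a complex of free modules over a principal ideal domain. Hence it is homotopy equivalent to such a complex in degrees $\ge n-1$. The cone of $P_+^{\ot k}\to(P'_+)^{\ot k}$ is, up to homotopy, an iterated extension of the complexes $P_+^{\ot i}\ot C\ot(P'_+)^{\ot(k-1-i)}$. By \eqref{gr}, for $k\ge2$ the cone of the map on $\gr_k$ has no cohomology in degrees $<n$.

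Therefore the cohomology of $C\ot_{\CC[\p]}\OO^*$ injects into that of the global cone in degrees $\le n$. It contains $\Tor_1(H,\OO^*)$ in degree $n-1$ and $H\ot_{\CC[\p]}\OO^*$ in degree $n$. Now $\OO$ has the free direct summand $\CC[\p_t]t^{-1}$. So $\OO^*$ contains $\CC[\p]^*\simeq\CC((\p^{-1}))/\CC[\p]$, which in turn contains copies of $\CC(\p)/\CC[\p]$ and of $\CC(\p)$. These modules are divisible, hence direct summands of $\OO^*$. Finally, $\Tor_1(H,\CC(\p)/\CC[\p])$ is the torsion of $H$.
\end{proof}

\begin{thm}\label{fin}
Let $A$ and $A'$ be finite Lie conformal algebras, free over $\CC[\p]$.
\begin{enumerate}
\item A homomorphism $A\to A'$ induces an isomorphism $\Ht^\bullet(A')\to\Ht^\bullet(A)$ if and only if it induces an isomorphism $\H^\bullet(\Lie A')\to\H^\bullet(\Lie A)$.
\item The following conditions are equivalent:
\begin{enumerate}
\item all $\Ht^q(A)$ are torsion $\CC[\p]$-modules;
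\item all $\Ht^q(A)$ are finite-dimensional;
\item all $\H^q(\Lie A)$ are finite-dimensional.
\end{enumerate}
\item If these conditions hold and $M$ is a finite free conformal module, then each $\Ht^q(A,M)$ is finitely generated over $\CC[\p]$, and each $\H^q(A,M)$ is finite-dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $R$ is free and $\Ga(R)=C^\bullet(\Lie A)$.

1. One implication is Theorem~\ref{comp}. The other follows from Lemma~\ref{detect}.

2. Clearly (b) implies (a). Assume (a). Let $\CC_a$ be a one-dimensional module over $\CC[\p_1,\dots,\p_k]$. The Koszul complex that computes $\Tor(\CC_a,E_k)$ is dual to the tensor product of the complexes $\p_t-a_i\colon\OO\to\OO$. Hence it has finite-dimensional homology. By Lemma~\ref{diag}, flat base change and induction on $k$, the space $\Tor(\CC_a,G_k)$ is finite-dimensional as well.

The module $\H^\bullet(R_+)^{\ot k}$ is a countable union of finite-dimensional submodules. By \eqref{gr} and the universal coefficient spectral sequence, $\gr_k\Ga(R)$ has cohomology of countable dimension. So $\H^q(\Lie A)$ has countable dimension. But it is the full dual of $\H_q(\Lie A)$, and hence it is finite-dimensional. This proves (c).

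Now suppose that (b) fails, and let $n$ be the least degree with $\dim\Ht^n(A)=\infty$. If $n=1$, put $P=\CC$. If $n>1$, then $\Ht^1(A)=0$ and Lemma~\ref{model} applies. The subalgebra $\Sym(Y^{<n})\subset S$ is finitely generated and stable under $d$ and $\de$. Let $P$ be the algebra \eqref{PQ} built from it. In both cases the cone of $P\to R$ has no cohomology below degree $n$, and its $\H^n$ is infinite-dimensional. By Lemma~\ref{detect}, the cone of $\Ga(P)\to\Ga(R)$ has infinite-dimensional cohomology in degree $n-1$ or $n$. By Proposition~\ref{small}, $\Ga(P)$ has finite Betti numbers. Therefore (c) fails.

3. It suffices to show that each $Z^n$ is finitely generated over $\CC[\de_1]$. Then each $T^q$ is finitely generated over $\CC[\de]$, and so is its subquotient $\Ht^q(A,M)$. The statement on $\H^q(A,M)$ follows from the long exact sequence of $0\to N\to N\to N/\p N\to0$.

The functors $\F\mapsto\H^q(K(\F))$ commute with products, by Part 2 of Theorem~\ref{main} and because $V_\F(M)=M_0\ot\F$. Filter $K(\F)$ by the degree in $Z$. The quotients are the complexes $B\ot(\F\ot Z^j)[\tau]$, and the second factor computes $\Tor^{\CC[\p]}(Z^j,\F)$.

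Assume by induction that $Z^j$ is finitely generated for $j<n$. Then the cohomology of the subcomplex $K_{<n}$ commutes with products, and hence so does that of $K/K_{<n}$. If $\F$ is torsion-free over $\CC[\p_t]$, then $\H^{n+1}(K/K_{<n})=Z^n\ot_{\CC[\p]}\F$. Apply this to products of copies of $\DD$, which has $\CC[\p_t]$ as a direct summand. We find that $Z^n\ot_{\CC[\p]}\CC[\p]^I\to(Z^n)^I$ is onto for every set $I$. Take $I=Z^n$. A preimage of the tautological element is a finite sum of tensors, and their first factors generate $Z^n$.
\end{proof}

\section{Cohomology of semisimple and Heisenberg--Virasoro algebras}\label{s7}

\subsection{Semisimple conformal algebras}

By \cite{DK}, a finite semisimple Lie conformal algebra is a direct sum of algebras $\vir$, $\Cur\g$ and $\vir\ltimes\Cur\g$, where $\g$ is finite-dimensional and semisimple. We regard $M\ot\F$ as an $A$-module on which $\p$ acts by $\p+\p_t$. The summand $n=0$ of \eqref{kappa} maps its reduced complex to $C^\bullet(\Lie A,V_\F(M))$. The map of \cite[Section 6.3]{BKV} is the composite of this one with the map induced by $M\subset M\ot\OO$.

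\begin{thm}\label{ss}
Let $A$ be finite and semisimple.
\begin{enumerate}
\item The algebra $\Ht^\bullet(A)$ is exterior on the classes of cocycles $x_1,\dots,x_l$, and $\p$ acts on it by zero. There is a generator of degree $3$ for each copy of $\vir$, and one of degree $2m+1$ for each exponent $m$ of each $\g$.
\item Choose $c_i$ with $dc_i=\p x_i$. Then $\H^\bullet(\Lie A)$ is freely generated by the classes of $x_i^\sharp|_{t=1}$ and $\omega_i=\Res c_i^\sharp$.
\item For every finite free $M$ and every $\F$, multiplication gives an isomorphism
\[
\CC[\omega_1,\dots,\omega_l]\ot\H^\bullet(A,M\ot\F)\simeq\H^\bullet(\Lie A,V_\F(M)).
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. By the K\"unneth formula it suffices to consider one summand. For $\vir$ and $\Cur\g$ this is contained in \cite[Theorems 7.1, 8.1]{BKV}. The annihilation algebra of $\vir\ltimes\Cur\g$ is $W_1\ltimes\g[t]$, where $W_1=\CC[t]\p_t$. Restriction to $W_1\oplus\g$ is an isomorphism on the $E_2$ terms of the Hochschild--Serre spectral sequences, since $\g\subset\g[t]$ induces an isomorphism on continuous cohomology. The operator $\p=L_{(0)}$ acts by zero.

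2. We may take $S=\Sym(x_1,\dots,x_l)$, with $d=0$, $\de=0$ and $h(x_i)=c_i$. Then $B=S\ot\CC[\bar x_1,\dots,\bar x_l]$ has zero differential, $\psi(x_i)=x_i$ and $\psi(x_i')=t^{-1}\bar x_i$. Let $e$ be evaluation at $t=1$. The cocycles $x_i\ot e$ and $x_i'\ot\Res$ of $\Ga(P)$ map to $x_i$ and $\bar x_i$ in $B$, and to the stated cocycles of $\Lie A$.

3. The map $P\ot_ST\to Q$ is a quasi-isomorphism of semifree $P$-modules. Hence
\[
\CC[\bar x]\ot\F\ot T=(\F\ot B)\ot_ST\to\widetilde Q
\]
is a quasi-isomorphism, and so is $\CC[\bar x]\ot\F\ot Q\to\widetilde Q$. The operator $\p$ is injective on both sides of the latter map, and also on $\F\ot N$. Passing to the quotients by $\p$, we get
\[
\CC[\bar x]\ot\H^\bullet(A,M\ot\F)\simeq\H^\bullet(\widetilde Q/\p\widetilde Q).
\]
This is the multiplication map of the statement, because \eqref{kappa} and \eqref{eps} are compatible with the action of $\Ga(P)$.
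\end{proof}

Let $A=\vir\ltimes\Cur\g$, where $\g$ may be zero, and let $U$ be a finite-dimensional irreducible $\g$-module. The $A$-module $M_{\Delta,\alpha,U}=\CC[\p]\ot U$ is given by
\[
L_\la u=(\p+\alpha+\Delta\la)u,\qquad a_\la u=au\quad(a\in\g,\ u\in U).
\]
By \cite[Theorem 8.2]{BKV}, its proof and the K\"unneth formula, the continuous cohomology $\H^\bullet(\g[t],U)$ is either zero or free over $\H^\bullet(\g)$ on one class $\xi$. In the second case let $\ell$ be the degree of $\xi$ and let $w$ be its degree in the $\la_i$. Put
\[
p(z)=\prod_m(1+z^{2m+1}),\qquad b(z)=(1-z^2)\prod_m(1-z^{2m}),
\]
where $m$ runs over the exponents of $\g$.

\begin{thm}\label{irr}
For $M=M_{\Delta,\alpha,U}$, the three cohomologies below vanish unless $\xi$ exists and $\Delta=1-w-(3r^2\pm r)/2$ for an integer $r\ge0$. In that case their Poincar\'e series are $z^{\ell+r}(1+z)p(z)$ times the following factors:
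\[
\begin{array}{c|ccc}
&\Ht^\bullet(A,M)&\H^\bullet(A,M)&\H^\bullet(\Lie A,V(M))\\\hline
\alpha=0&z&1+z&(1+z)/b(z)\\
\alpha\ne0&z&0&z/b(z)
\end{array}
\]
\end{thm}

\begin{proof}
The element $L_{(0)}$ acts on $N$ as $\p+\alpha$, so $\p=-\alpha$ on $\Ht^\bullet(A,M)$. The complex $N$ does not depend on $\alpha$, up to isomorphism. The last two columns follow from the first, by the long exact sequences of $\p$ on $N$ and on $N\ot\OO$ and by Theorem~\ref{ss}.

For $\g=0$ and $\alpha=0$, the second column and the vanishing statement for it are \cite[Theorem 7.2]{BKV}. The long exact sequence gives $\Ht^0=0$ and $\dim\H^q=\dim\Ht^q+\dim\Ht^{q+1}$. This determines the first column for $\g=0$.

For general $\g$, filter $M$ by the degree in $\p+\alpha$. Each quotient is the $\g[t]$-module $U$, and $L_{(1)}$ acts on the cohomology of the $j$-th quotient by $\Delta+w+j$. These weights are distinct. Hence $\H^\bullet(\g[t],M)$ is zero if $\xi$ does not exist, and otherwise it is free over $\H^\bullet(\g)$ on the classes $L_{(0)}^j\xi$, $j\ge0$. The weights also give $L_{(k)}\xi=0$ for $k\ge2$. So these classes span the $W_1$-module $M_{\Delta+w,\alpha}$.

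The Hochschild--Serre spectral sequence for the ideal $\g[t]$ therefore has
\[
E_2=\Ht^\bullet(\vir,M_{\Delta+w,\alpha})\ot\H^{\bullet-\ell}(\g).
\]
By Part 1 of Theorem~\ref{ss}, this term is generated over $\Ht^\bullet(A)$ by its lowest row. Hence the spectral sequence degenerates.
\end{proof}

For $\g=0$ the theorem gives the cohomology of the Witt algebra with values in densities. In particular, the adjoint cohomology ($\Delta=2$) vanishes, as expected in \cite{ES}.

\begin{remark}
For trivial coefficients the map of \cite[Section 6.3]{BKV} is $\gamma\mapsto\Res\gamma^\sharp$. It produces the even generators $\omega_i$, but it kills the classes $x_i$. Indeed, $\Res=e\circ\p_t$ for some $e\in\OO^*$, so $\Res x_i^\sharp=d(e\circ c_i^\sharp)$. To obtain the odd generators one replaces the residue by evaluation at a point.
\end{remark}

\subsection{The Heisenberg--Virasoro conformal algebra}

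Let $A=\vir\ltimes\Cur\CC$. Then $\Lie A$ is the Lie algebra of differential operators of order at most one on $\CC^\times$.

\begin{thm}
With $\phi$ denoting Euler's function,
\begin{align*}
\sum_q\dim\H^q(\Lie A)\,z^q
&=1-(1+z)\sum_{m\ge1}\frac{\phi(m)}m\log\bigl(1-3z^{2m}+2(-1)^mz^{3m}\bigr)\\
&=1+3z^2+5z^3+8z^4+12z^5+18z^6+30z^7+\dotsb.
\end{align*}
The algebra $\H^\bullet(\Lie A)$ is not finitely generated, although $\H^\bullet(A)$ is finite-dimensional.
\end{thm}

\begin{proof}
Yuan and Wu \cite{YW} proved that $\Ht^\bullet(A)$ has Poincar\'e polynomial $1+3z^3+2z^4$, and that $\H^\bullet(A)$ is finite-dimensional. So the minimal model $S$ has no generators of degree $<3$, and $S\to S/S^{\ge5}$ is a quasi-isomorphism. Its target is $\CC\oplus H$, where $H=\Ht^3(A)\oplus\Ht^4(A)$ has zero product and zero differential.

Since $L_{(0)}=\p$, Theorem~\ref{main} identifies $\H^\bullet(\Lie A)$ with the Hochschild homology of $\CC\oplus H$. The Hochschild complex is the sum of $\CC$ and the two-term complexes
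\[
1-\sigma\colon H[1]^{\ot k}\to H[1]^{\ot k},\qquad k\ge1,
\]
where $\sigma$ is the cyclic permutation. The graded trace of a power of $\sigma$ of order $m$ is $(3z^{2m}-2(-1)^mz^{3m})^{k/m}$. Averaging over the cyclic group and summing over $k$ gives the formula. In particular $\dim\H^{2k}(\Lie A)\ge3^k/k$, whereas a finitely generated graded commutative algebra has polynomial growth.
\end{proof}

\section{Open problems}\label{s8}

Our arguments do not cover the following cases.

\begin{enumerate}
\item Does Theorem~\ref{main} hold for conformal modules of infinite rank? The action of $\Lie A$ may then have unbounded order, and the differential need not preserve the diagonal filtration.
\item Does (c) imply (b) in Theorem~\ref{fin} when $A$ has countably infinite rank?
\item Extend Theorem~\ref{main} to conformal algebras in $r$ indeterminates. We expect the loop space to be replaced by the space of maps from the $r$-dimensional torus.
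\end{enumerate}

\end{document}
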